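\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\reals{{\mathbb R}}
\def\D{{\cal D}}
\def\A{{\cal A}}
\def\Ex{{\mathbb E}}
\def\Ot{\widetilde{O}}
\def\Nbr{{\sf Neighbor}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Reverse Shortest Paths in Disk Graphs\\ without Distance Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaplan, Katz, Saban and Sharir showed that the reverse shortest path problem for $n$ disks in the plane, unweighted or weighted, can be solved in $O^*(n^{5/4})$ expected time, and in $O^*(n^{6/5})$ expected time for unit disks. We give a short proof of this theorem, in all its variants. Plain range queries on a random coloring replace distance selection, a left-to-right sweep replaces the bifurcation tree, and a stack replaces the multi-level structures for weighted shortest paths. For unweighted proximity graphs, and in particular for unweighted unit disk graphs, we give a second proof, a single recursion that needs no sampling and no range searching. It improves the running time to $n^{1+o(1)}$.
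\end{abstract}

\section{Introduction}

This paper concerns the \emph{reverse shortest path} (RSP) problem for disks in the plane. Its basic instance consists of $n$ points, two of which, $s$ and $t$, are distinguished, and an integer $k<n$. One grows a disk of radius $r$ around each point, and asks for the least $r$ at which the intersection graph of the disks has an $s$-$t$ path with at most $k$ edges. For a given $r$, BFS answers the question in near-linear time. The difficulty lies in finding the optimal $r$: there are quadratically many candidates, and BFS is too sequential for standard parametric search~\cite{Meg}.

Kaplan, Katz, Saban and Sharir~\cite{KKSS} solved this problem in $O^*(n^{6/5})$ expected time, and its extension to disks of arbitrary radii in $O^*(n^{5/4})$ expected time.\footnote{The notation $O^*(\cdot)$ suppresses subpolynomial factors, and $\Ot(\cdot)$ suppresses polylogarithmic ones.} Their theorem covers proximity graphs, as well as intersection graphs whose radii are scaled additively or multiplicatively. Paths may be measured by their number of edges, by the distances between centers, or by the distances between disks.

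\smallskip\noindent{\bf Our contributions:}
Sections~\ref{sec:unw} and~\ref{sec:w} prove all these bounds (Theorems~\ref{thm:unw} and~\ref{thm:w}). The proof imports only general-purpose data structures, for dynamic proximity queries and for linear-size range searching.

Section~\ref{sec:lin} is independent of that proof. It treats unweighted proximity graphs, the headline case of~\cite{KKSS}, using nothing but a dynamic closest-pair structure, and obtains a running time of $n^{1+o(1)}$ (Theorem~\ref{thm:lin}). We know of no earlier almost-linear bound, even for unit disks.

\smallskip\noindent{\bf Our techniques:}
The general proof keeps the two-stage plan of Ben Avraham et al.~\cite{BFKKS}, which~\cite{KKSS} also follows: first confine the optimum to an interval with few candidates, then simulate the decision procedure. We simplify both stages, and also the procedure being simulated.

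The first stage has so far rested on distance selection, which for arbitrary disks combines cutting-based batched range searching in $\reals^3$ with parametric search. We instead color the disks at random, and let a few random disks each ask one emptiness query in their own color class. The second stage has so far grown a bifurcation tree, with a bound on its number of nodes and a budget for each of its paths. We get the same trade-off by rerunning one block of the computation for increasing values of $r$. For distances between centers,~\cite{KKSS} builds a closest-pair structure over two trees of dynamic Voronoi diagrams. We use nearest-neighbor queries, a stack and the triangle inequality.

The recursion of Section~\ref{sec:lin} rests on a different observation. Any stretch of a BFS is determined by one polynomially bounded integer that is monotone in $r$, and this integer can be found by binary search.

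\smallskip\noindent{\bf Previous work:}
Cabello and Jej\v{c}i\v{c}~\cite{CJ} posed the problem for unit disks, and Wang and Zhao~\cite{WZ} solved that case in $O^*(n^{5/4})$ time. The closest work, and the simplest proof of the theorem of~\cite{KKSS} that we know, is by Chan and Huang~\cite{CH}. They run distance selection on random subsets, and use bifurcation and the earlier decision procedures as black boxes. The idea of sampling objects rather than pairs is theirs. They obtain the exponents $6/5$ for arbitrary disks, $8/7$ for weighted unit disks and $9/8$ for unweighted unit disks. We do not match their exponents in the weighted case. Har-Peled~\cite{HP} recasts bifurcation as a tree exploration problem.

Our procedure for distances between disks is the one of~\cite{CJ,KKSS}. For distances between centers, a simpler procedure than that of~\cite{KKSS} was already given by Wang~\cite{Wang}; what we need is one that consults $r$ only to test pairs for adjacency. The key ``label plus radius'' in our analysis comes from~\cite{KKSS}, and the stack imitates the nearest-neighbor chains of hierarchical clustering~\cite{Mur}.

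\section{Preliminaries}

Let $\D$ be a set of $n$ disks, where disk $u$ has center $c_u$ and radius $\rho_u\ge0$, and let $s,t\in\D$. For $r\ge0$ define
\[
\rho_u(r)=\rho_u+r/2,\qquad \rho_u(r)=\rho_u+r,\qquad\text{or}\qquad \rho_u(r)=r\rho_u ,
\]
for proximity graphs, additive scaling, or multiplicative scaling, respectively. In the last case the radii are positive. Two disks $u,v$ are adjacent in the graph $G_r$ if
\[
\|c_u-c_v\|\le\rho_u(r)+\rho_v(r).
\]
This is equivalent to $\kappa(u,v)\le r$, where the \emph{critical value} $\kappa(u,v)$ is the solution of the corresponding linear equation in $r$. A \emph{test} is a comparison of the form $\kappa(u,v)\le r$. For $\alpha\le\beta$, let $L(\alpha,\beta)$ be the number of pairs with $\alpha<\kappa(u,v)<\beta$.

Call $r$ \emph{feasible} if $G_r$ has an $s$-$t$ path with at most $k<n$ edges or, in the weighted problem, of length at most a given $w$. Feasibility is monotone in $r$, and we seek the least feasible value $r^*\ge0$. We work in the real RAM model and use the following known structures.

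\begin{description}
\item[(A)] A set of at most $n$ planar points $p$ with real weights $\omega_p$ can be maintained under insertions, deletions, and queries for a point minimizing $\|x-p\|+\omega_p$ for a given $x$, in $\Ot(1)$ amortized expected time per operation~\cite{KMRSS}. Within the same bound one can maintain, for two such sets, a bichromatic pair minimizing $\|p-p'\|+\omega_p+\omega_{p'}$~\cite{Epp,KMRSS}. Ties are broken by a fixed symbolic perturbation inside the structure.
\item[(B)] For fixed $d$, any $m$ points in $\reals^d$ can be preprocessed in $O(m^{1.1})$ expected time, so that the points in a range defined by $O(1)$ polynomial inequalities of constant degree can be counted in $\Ot(m^{1-1/d})$ time~\cite[Theorem~1.4]{AMS}.
\end{description}

\section{Reverse shortest paths for unweighted disk graphs}
\label{sec:unw}

\subsection{The decision procedure}
\label{sec:dec}

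Fix $0\le\alpha\le\beta$, and suppose that $r=\alpha$ or $\alpha<r<\beta$. We run BFS from $s$, and denote by $U$ the set of disks that have no label yet. The BFS makes $O(n)$ calls to an operation $\Nbr(u)$, which, for a labeled disk $u$, returns a neighbor of $u$ in $U$ or reports that there is none.

To implement it, keep the centers of $U$ in two structures~(A), with weights $-\rho_v(\alpha)$ and $-\rho_v(\beta)$. A query in the first finds a disk $v\in U$ with $\kappa(u,v)\le\alpha$, if one exists, and we return it. The first time this fails for $u$, we list all $v\in U$ with $\kappa(u,v)<\beta$. This is done by repeatedly deleting the nearest neighbor of $c_u$ from the second structure, and reinserting the deleted disks afterwards. We keep those listed disks that pass the test $\kappa(u,v)\le r$. Since $U$ only shrinks, this list answers the present call and all later calls for $u$, with labeled entries discarded as they are met.

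Every listed pair satisfies $\alpha<\kappa(u,v)<\beta$, and no pair is listed twice. Neither structure depends on $r$. This proves:

\begin{lemma}\label{lem:dec}
Given $0\le\alpha\le\beta$, there is a procedure that accesses $r$ only through tests, and decides the feasibility of any $r\in\{\alpha\}\cup(\alpha,\beta)$ in $\Ot(n+L(\alpha,\beta))$ expected time.
\end{lemma}

Taking $\alpha=\beta=r$, we can decide whether $r^*\le r$, for any given $r\ge0$, in $\Ot(n)$ expected time. We call this a \emph{decision call}.

\medskip\noindent{\bf Remark.}
Under multiplicative scaling, nearest neighbors change with $r$, so a structure built for $r$ itself would make comparisons that are not tests. This is the reason for using two structures.

\subsection{The optimization procedure}
\label{sec:opt}

Put $d=3$ and $q=\lceil n^{1/4}\rceil$ for arbitrary disks, and $d=2$ and $q=\lceil n^{1/5}\rceil$ for unit disks (that is, equal radii). In both cases
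\begin{equation}\label{eq:q}
(n/q)^{2-1/d}\le nq ,
\end{equation}
and our goal is expected time $\Ot(nq)$.

Start with $\alpha=0$ and with a value $\beta$ such that $\rho_u(\beta)\ge\|c_u-c_s\|$ for all $u$, so that $G_\beta$ is complete. If $\alpha$ is feasible then $r^*=0$, and if $\beta$ is infeasible there is no solution. Otherwise $\alpha<r^*\le\beta$, and we preserve these inequalities.

\smallskip\noindent{\bf Sampling.}
We perform $\lceil5\log_2n\rceil$ independent \emph{trials}. A trial gives each disk one of $q$ colors uniformly at random, and \emph{marks} each disk with probability $1/q$, all independently. The \emph{row} of a marked disk $u$ consists of the values $\kappa(u,v)$ for the other disks $v$ of its color.

Go over the marked disks in random order. For each one, ask whether its row has a value in $(\alpha,\beta)$. If so, sort the row and shrink $(\alpha,\beta)$ by binary search, using decision calls, until it contains no value of the row.

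The question is whether some $v$ of the color of $u$ satisfies
\[
\rho_u(\alpha)+\rho_v(\alpha)<\|c_u-c_v\|<\rho_u(\beta)+\rho_v(\beta).
\]
After squaring, these are two quadratic inequalities in $(c_v,\rho_v)\in\reals^3$, or in $c_v\in\reals^2$ for unit disks. So one query to a structure~(B), built for the color class, answers it.

\smallskip\noindent{\bf Sweeping.}
Now fix $\alpha$ and $\beta$, and let $\A$ be the procedure of Lemma~\ref{lem:dec} for these values. Its random bits are drawn on demand and stored, so that repeating part of an execution gives the same result. Cut its execution into \emph{blocks} of $\lceil n/q\rceil$ machine instructions, the last one possibly shorter. By logging memory writes, we can undo a block in the time it took to execute.

We maintain an interval $[x,y)$ with $x<r^*\le y$, and a state $\sigma$ through which $\A$ passes for every $r\in[x,y)$. Initially $[x,y)=[\alpha,\beta)$, and $\sigma$ is the initial state. Until $\sigma$ is a halting state, we repeat the following \emph{phase}.
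\begin{enumerate}
\item Put $x_0=x$. For $i=0,1,\ldots$, execute one block from $\sigma$ with $r=x_i$, and undo it. Let $x_{i+1}$ be the smallest critical value in $(x_i,y)$ tested in that block, or $y$ if there is none. Stop at the first $x_j$ with $x_j=y$ or $j=q$.
\item If $x_j<r^*$, set $x:=x_j$.
\item Otherwise, find by binary search the index $i$ with $x_i<r^*\le x_{i+1}$. Set $[x,y):=[x_i,x_{i+1})$, and advance $\sigma$ by one block with $r=x_i$.
\end{enumerate}
Each test in the block executed with $x_i$ has the same outcome for all $r\in[x_i,x_{i+1})$, so the invariant is preserved. When $\sigma$ is a halting state, all values in $[x,y)$ receive the same answer as $x$, which is infeasible. Hence $r^*=y$.

\subsection{Analysis}
\label{sec:an}

\begin{lemma}\label{lem:sample}
Sampling takes $\Ot(nq)$ expected time, and ends with $\Ex[L(\alpha,\beta)]=O(q^2)$.
\end{lemma}

\begin{proof}
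Consider one trial. Building the structures takes $O(n^{1.1})$ expected time. The color class of a given disk has expected size at most $1+n/q$. By concavity and~\eqref{eq:q}, the queries take $\Ot\bigl((n/q)(1+n/q)^{1-1/d}\bigr)=\Ot(nq)$ expected time. The $i$-th query succeeds only if the $i$-th row is the unique one, among the first $i$, that comes closest to $r^*$ from below, or the unique one that comes closest from above (allowing equality with $r^*$). This has probability at most $2/i$. So we expect $O(\log n)$ binary searches, each of expected cost $\Ot(n)$.

Say that a trial \emph{examines} a pair if its disks have the same color and one of them is marked. The critical value of such a pair lies outside the final interval $(\alpha,\beta)$. We claim that a trial examines some pair of any fixed set $E$ of $q^2$ pairs with probability at least $1/4$.

View $E$ as a graph, and direct each edge away from an endpoint of smaller degree, breaking ties arbitrarily. A vertex of out-degree $e$ has $e$ neighbors of degree at least $e$, so $e^2\le2q^2$ and $e<2q$. Let $X$ count the monochromatic arcs whose tail is marked. Each arc is counted with probability $q^{-2}$, so $\Ex X=1$. Two distinct arcs are monochromatic independently. Thus both are counted with probability $q^{-3}$ if they share their tail, and $q^{-4}$ otherwise. Therefore
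\[
\Ex X^2\le1+(q^2\cdot2q)\,q^{-3}+q^4\cdot q^{-4}=4 ,
\]
and $\Pr[X>0]\ge(\Ex X)^2/\Ex X^2\ge1/4$, as claimed.

Order all pairs by critical value. Apply the claim to the last $q^2$ pairs with $\kappa<r^*$, and to the first $q^2$ pairs with $\kappa\ge r^*$; a side with fewer pairs needs no argument. Each set is missed by all the trials with probability at most $(3/4)^{5\log_2n}\le n^{-2}$. If neither is missed then $L(\alpha,\beta)\le2q^2$, and in any case $L(\alpha,\beta)\le n^2$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Sweeping takes $\Ot(nq)$ expected time.
\end{lemma}

\begin{proof}
A phase consists of $O(n)$ instructions and $O(\log n)$ decision calls, so it suffices to bound the expected number of phases by $\Ot(q)$. Write $L=L(\alpha,\beta)$.

In a phase that applies Step~2 we have $x_j<y$, so $j=q$, and $x$ moves over $q$ distinct critical values in $(\alpha,\beta)$. There are at most $L/q$ such phases.

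Let $r^-$ be the largest among $\alpha$ and the critical values below $r^*$. Since $x$ is always $\alpha$ or a critical value, $r^-$ always lies in $[x,y)$. Hence each phase that applies Step~3 completes a new block of one fixed execution of $\A$, the one with $r=r^-$. By Lemma~\ref{lem:dec}, this execution has $\Ot(q(n+L)/n)$ blocks in expectation. Both counts are $\Ot(q)$ in expectation, because $\Ex L=O(q^2)=O(n)$.
\end{proof}

Altogether we obtain:

\begin{theorem}\label{thm:unw}
For unweighted proximity graphs of $n$ disks, and for unweighted intersection graphs under additive or multiplicative scaling, the RSP problem can be solved in $\Ot(n^{5/4})$ expected time. For unit disks it can be solved in $\Ot(n^{6/5})$ expected time.
\end{theorem}

\section{Reverse shortest paths for weighted disk graphs}
\label{sec:w}

As in~\cite{KKSS}, the weight of an edge $uv$ is either $\|c_u-c_v\|$ or, for proximity graphs, the distance $\ell(u,v)=\max\{0,\kappa(u,v)\}$ between the disks. Our only task is to establish Lemma~\ref{lem:dec} for these weights.

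\subsection{The decision procedure}

Each disk is either unlabeled, \emph{active}, or \emph{retired}. Let $U$ and $F$ be the sets of unlabeled and of active disks. We maintain two invariants:
\begin{enumerate}
\item[(i)] the label $\delta(u)$ of an active or retired disk is its distance from $s$ in $G_r$;
\item[(ii)] no retired disk has a neighbor in $U$.
\end{enumerate}
Initially $F=\{s\}$, $\delta(s)=0$ and $U=\D\setminus\{s\}$. We stop when $F$ or $U$ is empty. By~(ii), the disks left in $U$ are then unreachable, so it remains to compare the label of $t$, if it has one, with $w$.

\paragraph{Distances between centers.}
Keep a stack of active disks, and push an arbitrary one whenever the stack is empty. In each step, let $u$ be the top disk and call $\Nbr(u)$, implemented as in Section~\ref{sec:dec}. If $u$ has no neighbor in $U$, pop it and retire it. Otherwise let $v$ be the neighbor returned, and find the disk $y\in F$ minimizing $\delta(y)+\|c_y-c_v\|$. Test whether $y$ and $v$ are adjacent. If they are, make $v$ active with label $\delta(y)+\|c_y-c_v\|$. If they are not, push $y$.

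\begin{lemma}
This procedure maintains {\rm(i)} and {\rm(ii)}, and makes at most $3n$ steps.
\end{lemma}

\begin{proof}
Invariant~(ii) is clear. Suppose that $v$ is being labeled, and let $z$ be the last labeled disk on a shortest path from $s$ to $v$. By~(ii), $z\in F$. By the triangle inequality, the length of the path is at least $\delta(z)+\|c_z-c_v\|\ge\delta(y)+\|c_y-c_v\|$. The edge $yv$ gives a walk of exactly the latter length, which proves~(i).

If $y$ is pushed on top of $u$, then $uv$ is an edge and $yv$ is not, so
\[
\delta(y)+\rho_y(r)+\rho_v(r)<\delta(y)+\|c_y-c_v\|\le\delta(u)+\|c_u-c_v\|\le\delta(u)+\rho_u(r)+\rho_v(r).
\]
Thus the quantity $\delta(\cdot)+\rho_{\cdot}(r)$ strictly decreases up the stack, and $y$ is not already on it. Popped disks are retired, so no disk is pushed twice. Every step labels, retires or pushes a disk.
\end{proof}

The disk $y$ is found by a structure~(A) on $F$ with weights $\delta$. The procedure therefore accesses $r$ only through tests, and has the running time stated in Lemma~\ref{lem:dec}.

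\paragraph{Distances between disks.}
Here $\kappa(u,v)=\|c_u-c_v\|-\rho_u-\rho_v$, so by~(A) we can maintain the pair $(u,v)\in F\times U$ minimizing $\delta(u)+\kappa(u,v)$. Test whether $\kappa(u,v)\le r$. If not, then $u$ has no neighbor in $U$, since $v$ minimizes $\kappa(u,\cdot)$ over $U$, and we retire $u$. Otherwise we make $v$ active with label $\delta(u)+\ell(u,v)$.

This is an execution of Dijkstra's algorithm. Indeed, suppose that it has been one so far, and let $\mu$ be the largest label assigned. Every edge $yz$ with $y\in F$ and $z\in U$ then satisfies $\delta(y)\le\mu\le\delta(y)+\ell(y,z)$, and hence
\[
\delta(y)+\ell(y,z)=\max\{\mu,\ \delta(y)+\kappa(y,z)\}.
\]
So $uv$ minimizes $\delta(y)+\ell(y,z)$ over these edges, which by~(ii) are all the edges leaving the labeled set. There are at most $2n$ steps, each with one test, and Lemma~\ref{lem:dec} holds in this case too.

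\subsection{The optimization procedure}

Sections~\ref{sec:opt} and~\ref{sec:an} used only Lemma~\ref{lem:dec}, and the fact that feasibility is a monotone property of $G_r$. They apply unchanged, and yield:

\begin{theorem}\label{thm:w}
The bounds of Theorem~\ref{thm:unw} also hold for the weighted RSP problem: in all three variants when the weights are distances between centers, and for proximity graphs when they are distances between disks.
\end{theorem}

\section{Unweighted proximity graphs in almost linear time}
\label{sec:lin}

In this section $\kappa(u,v)=\|c_u-c_v\|-\rho_u-\rho_v$. This also covers additive scaling, and any scaling of unit disks, by a change of parameter. We let $r$ range over $[-\infty,\infty]$, with edges defined by $\kappa\le r$, and replace a negative optimum by $0$ at the end.

\subsection{The decision procedure}

We perform BFS as a sequence of \emph{moves} on a partition of $\D$ into a set $R$, a queue $Q$ and a set $U$, starting with $R=\{s\}$ and $Q=\emptyset$. A move takes the pair $(u,v)\in R\times U$ of smallest $\kappa$, and transfers $v$ to $Q$ if $\kappa(u,v)\le r$. Otherwise, or if $U$ is empty, the move is a \emph{failure}, and the next $|Q|$ moves instead transfer the disks of $Q$ to $R$, one at a time.

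At the $j$-th failure, $R\cup Q$ consists of the disks within $j$ edges of $s$. Fewer than $2n$ moves are not failures, so the first $3n$ moves determine whether $r$ is feasible. By~(A), a move can be made, or undone by the inverse updates, in $\Ot(1)$ amortized expected time.

A \emph{state} $\sigma$ consists of $R$, $Q$, $U$, and a flag telling whether $Q$ is being emptied. Let $\tau_j$ be the index of the $j$-th failure when we start from $\sigma$ with parameter $r$, and define
\[
\Phi_{\sigma,m}(r)=\sum_{j=1}^m\min\{\tau_j,\,m+1\}.
\]
This is an integer between $0$ and $m(m+1)$, determined by the first $m$ moves.

\begin{lemma}\label{lem:phi}
The function $\Phi_{\sigma,m}$ is nondecreasing. If it has the same value at $r$ and $r'$, then the first $m$ moves from $\sigma$ are the same for $r$ and $r'$.
\end{lemma}

\begin{proof}
Let $R_0,U_0$ be the sets $R,U$ in $\sigma$, and let $R_j,U_j$ be these sets at the $j$-th failure. The set $R_1$ does not depend on $r$, and for $j\ge1$
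\[
U_j=\{v\in U_{j-1}\mid\kappa(u,v)>r\text{ for all }u\in R_j\},\qquad R_{j+1}=\D\setminus U_j .
\]
By induction, $U_j$ shrinks and $R_j$ grows as $r$ increases. So $\tau_j=j+|U_0\setminus U_j|+|R_j\setminus R_0|$ is nondecreasing in $r$. Equal sums therefore have equal terms, which means that the failures among the first $m$ moves occur at the same indices. These indices determine the moves.
\end{proof}

\subsection{The optimization procedure}

Put $h=\lceil\sqrt{\log_2 3n}\,\rceil$ and $b=2^h$. For $m\in\{1,b,\ldots,b^h\}$ we solve a more general task. We are given a state $\sigma$ and a monotone predicate $P(r)$ that can be read off the first $m$ moves from $\sigma$. We must find the least $\theta$ at which $P$ holds, with $\theta=\infty$ if it never does. Since $b^h\ge3n$, the RSP problem is such a task.

First evaluate $P(\pm\infty)$, which settles the cases where $P$ is constant. If it is not constant and $m=1$, then $\theta$ is the value tested in the single move. Otherwise, cut the $m$ moves into $b$ pieces of $m/b$ moves, and process them in order. We maintain an interval $[x,y)$, initially $[-\infty,\infty)$, such that $x<\theta\le y$ and all $r\in[x,y)$ make the same moves in the pieces processed so far. Let $\sigma'$ be the state that these moves reach.

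For an integer $\varphi$, let $\theta_\varphi$ be the least $r$ with $\Phi_{\sigma',m/b}(r)\ge\varphi$. Computing $\theta_\varphi$ is a task of size $m/b$, which we solve recursively. Comparing $\theta_\varphi$ with $\theta$ amounts to evaluating $P(\theta_\varphi)$. This takes $O(m)$ moves, including those needed to go back to $\sigma$ and to return to $\sigma'$.

The sequence $\theta_\varphi$ is nondecreasing, from $-\infty$ at $\varphi=0$ to $\infty$ at $\varphi=m(m+1)+1$. So $O(\log n)$ steps of binary search find the $\varphi$ with $\theta_\varphi<\theta\le\theta_{\varphi+1}$. By Lemma~\ref{lem:phi}, the next piece is the same for all $r\in[\theta_\varphi,\theta_{\varphi+1})$. Intersect $[x,y)$ with this interval, and advance $\sigma'$ by that piece. After the last piece, $P$ is constant on $[x,y)$, hence false there, so $\theta=y$. We restore $\sigma$ and return $y$.

The number $T(m)$ of moves made or undone satisfies $T(1)=O(1)$ and
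\[
T(m)\le Kb\,\bigl(T(m/b)+m\bigr),\qquad K=O(\log n).
\]
Hence $T(b^h)=O(b^h\cdot bK^h)$. Since $b^h=n\,2^{O(\sqrt{\log n})}$, we arrive at:

\begin{theorem}\label{thm:lin}
For unweighted proximity graphs of $n$ arbitrary disks, and in particular for unweighted unit disk graphs, the RSP problem can be solved in $n\,2^{O(\sqrt{\log n}\,\log\log n)}=n^{1+o(1)}$ expected time.
\end{theorem}

\noindent{\bf Remark.}
This argument does not cover real edge weights, where we know of no small integer to play the role of $\Phi$. Nor does it cover multiplicative scaling of unequal radii, where~(A) does not supply the pair of smallest $\kappa$. For those variants we rely on Theorems~\ref{thm:unw} and~\ref{thm:w}.

\end{document}
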